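\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amstext,amssymb}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\numberwithin{equation}{section}

\def\Qscr{{\cal Q}}
\DeclareMathOperator{\sgn}{sgn}

\def\qed{ \ \vrule width.1cm height.3cm depth0cm}
\newenvironment{proof}{\noindent{\bf Proof}~}{\hfill$\qed$\medskip}

\newenvironment{numitem1}{\refstepcounter{equation}\begin{enumerate}%
\item[(\thesection.\arabic{equation})]}{\end{enumerate}}

\begin{document}

\title{A short proof of the reduction theorem\\ for higher Bruhat orders of types B and C}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
\noindent Danilov, Karzanov and Koshevoy proved that the reduction mapping from a higher Bruhat order of type $B$ to the corresponding order of type $C$ is surjective and has connected fibers. We derive both assertions, for even and odd dimensions at once, from one inequality for an explicit weighted sum of signs.
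\end{abstract}


\section{Introduction}\label{intr}

The \emph{higher Bruhat orders} of Manin and Shekhtman~\cite{MS} extend the weak order on permutations. Their elements can be viewed as fine zonotopal tilings, or \emph{cubillages}, of a cyclic zonotope $Z(n,d)$ (Kapranov and Voevodsky~\cite{KV}, Thomas~\cite{thom}), or as \emph{bi-convex} systems of $(d+1)$-element sets (Ziegler~\cite{zieg}). An analog of type $B$ for small $d$ appeared in~\cite{SAV}. Danilov, Karzanov and Koshevoy~\cite{DKK} defined orders of types $B$ and $C$ for all $d$. These are formed by the symmetric cubillages with $2m+1$ and $2m$ colors, respectively. Deleting the middle color gives a \emph{reduction} mapping from the former to the latter, and by~\cite[Theorem~8.2]{DKK}, this mapping is surjective and its fibers are connected.

The purpose of this paper is to give a simpler proof of that theorem. The original proof, the only one known to us, is geometric. It realizes the symmetry by a linear map and, by compressing and expanding a layer of cubes, identifies a fiber with a set of symmetric membranes. It then invokes the acyclicity of a precedence relation on the cubes, which is stated there without proof. After that, existence and connectedness are established in four arguments, two for each parity of $d$.

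We replace these steps by a formula. Let the colors be $\pm1,\ldots,\pm m$, and let $\sigma$ be equal to $+1$ on the inversions of a given symmetric cubillage and to $-1$ on the other $(d+1)$-element sets. To a $d$-element set $D$ we assign the \emph{height}
$$
h(D)=\sum_{j\notin D}5^{-|j|}\,\sigma(D\cup\{j\}).
$$
The signs of $h$ tell how to insert the middle color $0$. From any other symmetric insertion, one reaches this one by correcting the wrong signs in decreasing order of $|h|$. The only outside input is the standard type~$A$ dictionary between cubillages and their inversions.

Several ideas here have predecessors. Descending by a flip at an extremal place is the strategy of~\cite{DKK}; for self-complementary ideals of a poset, it is also used by An and Mui~\cite[Sect.~3]{AM}. The language of signs is that of the \emph{signotopes} of Felsner and Weil, who proved the acyclicity of the usual precedence relation on $d$-element sets~\cite[Lemma~10]{FW}. Bergold, Felsner and Scheucher~\cite[Sect.~3]{BFS} use the ideals of that order to add a color. Our formula arose from unfolding the familiar color-by-color induction for acyclicity and symmetrizing the outcome. Its rapidly decreasing weights are in the spirit of lexicographic extensions of oriented matroids~\cite[Sect.~7.2]{OM}. None of the results mentioned in this paragraph is used in the proof.

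Section~\ref{sec2} fixes the terminology. Section~\ref{sec3} describes a fiber by linear inequalities and shows that the height satisfies them strictly. The theorem is proved in Section~\ref{sec4}. The final Section~\ref{sec5} finds the distances in a fiber and comments on the relation to the geometric proof.


\section{Preliminaries. Cubillages in terms of signs}\label{sec2}

Throughout, $1\le d\le 2m$. Following~\cite{DKK}, we deal with two ordered sets of \emph{colors},
$$
\langle 2m\rangle=\{-m,\ldots,-1,1,\ldots,m\}\quad\mbox{and}\quad \langle 2m+1\rangle=\langle 2m\rangle\cup\{0\};
$$
the letter $N$ stands for either of them. The family of $k$-element subsets of $N$ is denoted by $Gr(N,k)$. We abbreviate $X\cup\{j\}$ to $X+j$ and $X\setminus\{j\}$ to $X-j$, and put $X^\circ:=\{-x\colon x\in X\}$. A function $g$ on $Gr(N,k)$ is \emph{symmetric} if $g(X^\circ)=g(X)$ for all $X$. A \emph{sign function} is one with values in $\{+1,-1\}$.
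\medskip

\noindent\textbf{Inversions and flips.}
The cyclic zonotope $Z(N,d)$ is the sum of the segments $[0,\xi_i]$, $i\in N$, where $\xi_i=(1,i,\ldots,i^{d-1})$. A \emph{cubillage} subdivides it into parallelotopes, called \emph{cubes}, each spanned by $d$ of the vectors $\xi_i$. The set of these $d$ colors is the \emph{type} of the cube. A \emph{capsid} of type $K\in Gr(N,d+1)$ in a cubillage is a translate of $Z(K,d)$ filled by $d+1$ cubes, whose types are the $d$-element subsets of $K$. There are two possible fillings, standard and anti-standard, and a \emph{flip} exchanges them.

We record a cubillage by the sign function $\sigma$ on $Gr(N,d+1)$ that takes the value $+1$ exactly on its inversions. A sign function $\sigma$ is called \emph{bi-convex} if for each \emph{packet} $F\in Gr(N,d+2)$, the sequence of values $\sigma(F-x)$, with $x$ running through $F$ in increasing order, changes sign at most once. The dictionary we need is as follows (see \cite[Theorem~4.1]{zieg} and \cite[Theorem~2.1, Proposition~2.1]{thom}).

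\begin{numitem1}\label{dict}
Cubillages of $Z(N,d)$ correspond bijectively to bi-convex sign functions on $Gr(N,d+1)$. Two cubillages differ by a flip in a capsid of type $K$ if and only if their sign functions differ exactly at $K$. The value at $K$ is $-1$ for the standard filling and $+1$ for the anti-standard one.
\end{numitem1}

\noindent\textbf{Symmetric flips.}
A cubillage is \emph{symmetric} if its sign function is. The symmetric cubillages of $Z(N,d)$ are the vertices of a digraph ${\bf SQ}(N,d)$, which is the higher Bruhat digraph ${\bf B}(m,d)$ for $N=\langle 2m+1\rangle$, and ${\bf C}(m,d)$ for $N=\langle 2m\rangle$. Its arrows lead from standard fillings to anti-standard ones and are of three sorts~\cite[Sect.~5]{DKK}. A \emph{simple} flip is made in one capsid, of a type $K=K^\circ$. A \emph{double} flip is made in two equally filled capsids, of types $K$ and $K^\circ$, that share no cube. A \emph{barrel} flip reverses the signs of all $(d+1)$-element subsets of a symmetric packet; such flips will not be needed in the proof. Connectedness is understood with the directions of arrows ignored.

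We will recognize symmetric flips by the following rule.

\begin{numitem1}\label{rule}
Let $\sigma$ be symmetric and bi-convex, and let it stay bi-convex when the sign at $K$ alone is reversed. If $K=K^\circ$ or $|K\cap K^\circ|<d$, then reversing the signs on $\{K,K^\circ\}$ is a simple or double flip.
\end{numitem1}
Indeed, by~\eqref{dict} and the symmetry, the cubillage has equally filled capsids of types $K$ and $K^\circ$. The type of a common cube would be a $d$-element subset of $K\cap K^\circ$.
\medskip

\noindent\textbf{Reduction.}
The mapping $red\colon{\bf SQ}(\langle 2m+1\rangle,d)\to{\bf SQ}(\langle 2m\rangle,d)$ restricts a sign function to the sets not containing the color $0$.


\section{Lifts and heights}\label{sec3}

We start by writing bi-convexity as a system of inequalities.

\begin{lemma}\label{lem1}
Let $\sigma$ be a sign function on $Gr(N,d+1)$, let $K\in Gr(N,d+1)$, and let $j\in N\setminus K$. The sequence of the packet $K+j$ changes sign at most once if and only if for all $a<b$ in $K$,
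\begin{equation}\label{three}
\sigma(K)\,\bigl[\sgn(b-j)\,\sigma(K-a+j)-\sgn(a-j)\,\sigma(K-b+j)\bigr]\ge 0 .
\end{equation}
\end{lemma}

\begin{proof}
Put $s:=\sigma(K)$, $x:=\sigma(K-a+j)$, $y:=\sigma(K-b+j)$. For $j<a$, for $a<j<b$, and for $b<j$, these terms occur in the sequence in the order $(s,x,y)$, $(x,s,y)$, and $(x,y,s)$, respectively. The left side of~\eqref{three} is then $s(x-y)$, $s(x+y)$, and $s(y-x)$. So it is negative exactly when the three terms alternate. An alternating triple forces two sign changes. Conversely, a sequence with two or more changes has an alternating triple through any given term: take it from three consecutive blocks of equal signs, one of which contains that term.
\end{proof}

From now on, we fix a cubillage in ${\bf SQ}(\langle 2m\rangle,d)$ and denote its sign function by $\sigma$. To extend $\sigma$ to the color $0$, one has to choose a sign $\tau(D)$ for the set $D+0$, for each $D\in Gr(\langle 2m\rangle,d)$.
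\medskip

\noindent\textbf{Definition.} A sign function $\tau$ on $Gr(\langle 2m\rangle,d)$ is a \emph{lift} if the resulting extension of $\sigma$ is bi-convex.
\medskip

Thus the fiber of $red$ over $\sigma$ is the set of symmetric lifts. With each $K\in Gr(\langle 2m\rangle,d+1)$ and each pair $a<b$ in $K$, we associate a linear form on the real functions $g$ on $Gr(\langle 2m\rangle,d)$, called a \emph{test form}:
\begin{equation}\label{test}
L(g):=\sigma(K)\,\bigl[\sgn(b)\,g(K-a)-\sgn(a)\,g(K-b)\bigr].
\end{equation}
The packets without the color $0$ put no condition on $\tau$, and the others have the form $K+0$. Therefore, Lemma~\ref{lem1} with $j=0$ gives:

\begin{numitem1}\label{lift}
a sign function $\tau$ is a lift if and only if $L(\tau)\ge0$ for all test forms $L$.
\end{numitem1}

Call a real function $g$ \emph{strict} if $L(g)>0$ for all test forms $L$. Such a function can be rounded to a lift, with its zeros rounded arbitrarily.

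\begin{lemma}\label{lem2}
Let $g$ be strict. Then:

{\rm(i)} any sign function $\tau$ with $\tau g\ge0$ everywhere is a lift;

{\rm(ii)} $g$ does not vanish on two sets having exactly $d-1$ colors in common.
\end{lemma}

\begin{proof}
One of the two terms of $L(g)$ is positive. The corresponding term of $L(\tau)$ is then $+1$, whence $L(\tau)\ge0$, and~(i) follows from~\eqref{lift}. Two sets as in~(ii) can be written as $K-a$ and $K-b$, and the vanishing of $g$ on both would give $L(g)=0$.
\end{proof}

The next lemma is the key one. It concerns the \emph{height}
$$
h:=\sum_{j\in\langle 2m\rangle}5^{-|j|}\sigma_j,\qquad\mbox{where}\quad
\sigma_j(D):=\begin{cases}\sigma(D+j)&\mbox{if } j\notin D,\\ 0&\mbox{if } j\in D.\end{cases}
$$

\begin{lemma}\label{lem3}
The height $h$ is symmetric and strict.
\end{lemma}

\begin{proof}
The symmetry follows from $\sigma_{-j}(D^\circ)=\sigma_j(D)$. Consider the test form $L$ given by $K,a,b$, and put $r:=\min\{|a|,|b|\}$. For a color $j$ with $|j|\le r$, there are three possibilities.
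\smallskip

1. If $j\notin K$, then $\sgn(a-j)=\sgn(a)$ and $\sgn(b-j)=\sgn(b)$. So $L(\sigma_j)$ is the left side of~\eqref{three}, which is nonnegative because $\sigma$ is bi-convex.
\smallskip

2. If $j\in K\setminus\{a,b\}$, then $L(\sigma_j)=0$.
\smallskip

3. If $j=a$, then $|a|\le|b|$ and $a<b$ force $b>0$, and $L(\sigma_j)=\sgn(b)=1$. Likewise, if $j=b$, then $a<0$, and $L(\sigma_j)=-\sgn(a)=1$.
\smallskip

The third possibility does occur for some $j$ with $|j|=r$. For the colors with $|j|>r$, we use the trivial bound $L(\sigma_j)\ge-2$. Altogether,
$$
L(h)\ \ge\ 5^{-r}-4\sum_{i=r+1}^m5^{-i}\ =\ 5^{-m}\ >\ 0,
$$
as required.
\end{proof}


\section{Surjectivity and connectedness}\label{sec4}

\begin{theorem}[{\cite[Theorem~8.2]{DKK}}]\label{main}
For all $1\le d\le 2m$, every fiber of the mapping
$$
red\colon{\bf SQ}(\langle 2m+1\rangle,d)\to{\bf SQ}(\langle 2m\rangle,d)
$$
is nonempty and connected.
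\end{theorem}

\begin{proof}
Consider the fiber over $\sigma$. Define $\tau_0$ to be $+1$ where $h\ge0$, and $-1$ where $h<0$. By Lemmas~\ref{lem3} and~\ref{lem2}(i), $\tau_0$ is a symmetric lift. So the fiber is nonempty.

Let $\tau\ne\tau_0$ be another symmetric lift. Among the sets on which $\tau$ and $\tau_0$ differ, choose a set $D$ with the largest value $t:=|h(D)|$, and put
$$
g:=h+t\tau .
$$
This function is strict, since $L(h)>0$ and $L(\tau)\ge0$ for each test form $L$. The product $\tau g$ equals $t+|h|$ where $\tau=\tau_0$, and $t-|h|$ elsewhere. Hence $\tau g\ge0$ everywhere, and $g(D)=g(D^\circ)=0$.

By Lemma~\ref{lem2}(i), $\tau$ remains a lift when its sign at $D$ is reversed. By Lemma~\ref{lem2}(ii), either $D=D^\circ$ or $|D\cap D^\circ|<d-1$. So the rule~\eqref{rule} applies to the extension of $\sigma$ by $\tau$ and the set $D+0$: reversing $\tau$ on $\{D,D^\circ\}$ is a simple or double flip. This flip stays in the fiber and decreases the number of sets on which $\tau$ differs from $\tau_0$. Repeating the step, we arrive at $\tau_0$.
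\end{proof}

\noindent\textbf{Example.} Let $m=d=2$, and let $\sigma\equiv-1$ (the standard tiling). The heights are:
$$
\begin{array}{c|cccc}
D&\{-2,2\}&\{-2,1\},\ \{-1,2\}&\{-2,-1\},\ \{1,2\}&\{-1,1\}\\ \hline
25\,h(D)&-10&-6&-6&-2
\end{array}
$$
So $\tau_0\equiv-1$. Take the lift $\tau$ that is $+1$ exactly on the four sets having one negative and one positive color. The procedure makes a simple flip at $\{-2,2\}$, then a double flip at $\{-2,1\}$ and $\{-1,2\}$, and finally a simple flip at $\{-1,1\}$. This is the path $O\to A\Rightarrow B\to C$ of~\cite[Example~5]{DKK}, traversed backwards.


\section{Miscellaneous}\label{sec5}

The proof of Theorem~\ref{main} used only that $h$ is symmetric and strict. This freedom gives shortest paths as well (cf.~\cite[Sect.~3]{AM} for self-complementary ideals).

\begin{prop}\label{dist}
The distance within a fiber between symmetric lifts $\tau$ and $\tau'$ is the number of orbits $\{D,D^\circ\}$ on which they differ.
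\end{prop}

\begin{proof}
The function $h+\tau'$ is symmetric and strict, and its sign is $\tau'$ since $|h|<1/2$. With this function in place of $h$, the above procedure leads from $\tau$ to $\tau'$ and reverses each of the orbits in question once. No path is shorter. Indeed, a simple or double flip changes one orbit, and a barrel flip leaves the fiber, because every packet has a $(d+1)$-element subset without the color $0$.
\end{proof}

\noindent\textbf{Remark.} One can see where the acyclicity and the parity cases of the geometric proof have gone. Put $\varepsilon(D):=\prod_{x\in D}\sgn(x)$ and substitute $g=\varepsilon f$ in~\eqref{test}. Then
$$
L(g)=\sigma(K)\,\varepsilon(K)\,\sgn(ab)\,\bigl[f(K-a)-f(K-b)\bigr],
$$
so each test form prescribes which of the sets $K-a$ and $K-b$ precedes the other. By Lemma~\ref{lem3}, the function $\varepsilon h$ increases strictly along this relation, and therefore the relation is acyclic. Also $\varepsilon(D^\circ)=(-1)^d\varepsilon(D)$. Consequently, a symmetric lift corresponds to an invariant order ideal when $d$ is even, and to a self-complementary one when $d$ is odd. Working with $g$ rather than $f$ removes this distinction.


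\end{document}
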